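\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restated}{Theorem~\ref{thm:main}}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\pw}{pw}
\newcommand{\Oh}{\mathcal{O}}

\title{Solving Vertex Cover on Hyperbolic Random Graphs:\\
  A Short Proof via Radial Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Although \textsc{VertexCover} is NP-complete, it is often easy on
  real-world networks.  Bläsius, Fischbeck, Friedrich, and Katzmann
  offered an explanation by proving that, with high probability, it
  takes only polynomial time on hyperbolic random graphs, even if the
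  algorithm does not know the positions of the vertices.

  We give a short proof of this theorem.  We project all vertices
  radially onto one circle and show that a vertex that would lose a
  neighbor in this way is removed by the dominance rule.  The
  neighborhoods of the projected points, read off around the circle,
  then yield a path decomposition of logarithmic width for the
  remaining graph.  The only geometric tools are the law of cosines
  and Ptolemy's inequality.
\end{abstract}

\section{Introduction}

The \textsc{VertexCover} problem asks for a smallest set of vertices
that meets every edge of a graph.  It is NP-complete, and yet Akiba
and Iwata~\cite{ai} solved it exactly on many large real-world
networks, often by reduction rules alone.  A particularly effective
one is the \emph{dominance rule}, which puts a vertex into the cover
if its closed neighborhood contains that of another vertex.

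A natural model in which to study this effect is the \emph{hyperbolic
  random graph} of Krioukov et al.~\cite{kpkvb}, which shares a
power-law degree distribution and high clustering with many real
networks~\cite{gpp}.  Bläsius, Fischbeck, Friedrich, and
Katzmann~\cite{bffk} proved that, with high probability, one round of
the dominance rule leaves a graph of logarithmic pathwidth, so that
\textsc{VertexCover} takes polynomial time.  Their proof has two
separate geometric parts.  The first determines the region that a
vertex dominates from the intersection points of hyperbolic circles,
and integrates over this region.  The second constructs a circular arc
supergraph of the remaining graph, bounds its clique number by another
integration, and passes to pathwidth through interval width.  Both
parts rest on an asymptotic expansion of the largest angle at which
two vertices are adjacent.

A second proof follows from the work of Bläsius, von der Heydt,
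Kisfaludi-Bak, Wilhelm, and van Wordragen~\cite{bhkww} on hyperbolic
uniform disk graphs.  They bound the outerplanarity of Delaunay
complexes and run a dynamic program over sphere cut decompositions.
This needs no randomness, but the coordinates of the vertices have to
be part of the input.

We prove the theorem of~\cite{bffk} for the same parameters, with the
same probability, and with only the graph as input.  The algorithm is
theirs, as is the idea of drawing a line at distance about
$2\log\log n$ from the boundary of the disk.  Our contribution is to
replace both geometric parts by one comparison.  For a vertex $u$, let
$u^*$ be its radial projection onto the circle at that distance.  We
show that every vertex $u$ that survives the rule satisfies
$N[u] \subseteq N[u^*]$.  The sets $N[u^*]$ can then be used directly
as bags, and bounding the width amounts to bounding the degree of a
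single point.  The dominance region, the expansion of the connection
angle, the supergraph, and interval width all disappear from the
proof.  The one integral that remains is that of an exponential
function.

\section{Preliminaries}

We write $G = (V, E)$ for a graph with $n$ vertices, and $G - D$ for
the result of deleting a vertex set $D$.  Logarithms are natural
unless a base is given, and $n$ is assumed to be sufficiently large.

\paragraph{The Hyperbolic Plane.}

A point $p$ has polar coordinates $r(p)$ and $\varphi(p)$ with respect
to an origin $O$, and $\Delta(p, q) \in [0, \pi]$ is the angular
distance between $p$ and $q$.  We express distances through
$s(p, q) = \sinh(\dist(p, q)/2)$.  The law of cosines then reads
\begin{equation}
  \label{eq:cosines}
  s(p, q)^2 = \sinh^2\Big(\frac{r(p) - r(q)}{2}\Big)
  + \sinh(r(p)) \sinh(r(q)) \sin^2\Big(\frac{\Delta(p, q)}{2}\Big).
\end{equation}
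In particular, for fixed radii, the distance is non-decreasing in
$\Delta(p, q)$.  We also use the classical hyperbolic form of
\emph{Ptolemy's inequality} (see~\cite{val}): all points $p, q, w$
satisfy
\begin{equation}
  \label{eq:ptolemy}
  s(O, q)\, s(p, w) \le s(O, p)\, s(q, w) + s(O, w)\, s(p, q).
\end{equation}
To verify it, view the points as complex numbers in the Poincaré disk
with $O = 0$, where $s(x, y) = |x - y| / \sqrt{(1 - |x|^2)(1 - |y|^2)}$.
The three products have the same denominator, so
\eqref{eq:ptolemy} is the triangle inequality applied to
$q(p - w) = p(q - w) + w(p - q)$.

\paragraph{Hyperbolic Random Graphs.}

Fix constants $\alpha \in (1/2, 1)$ and $\bar\kappa > 0$, on which all
hidden constants may depend.  Let $R = 2\log(8n/(\pi\bar\kappa))$, and
let $B_O(R)$ be the disk of radius $R$ around $O$.  The vertices of a
\emph{hyperbolic random graph} are $n$ independent random points of
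this disk.  Each has a uniform angle and, independently, a radius with
density
\[
  f(r) = \frac{\alpha \sinh(\alpha r)}{\cosh(\alpha R) - 1},
  \qquad r \in [0, R].
\]
The edges are the pairs of vertices at distance at most $R$.  For any
point $p \in B_O(R)$, whether it is a vertex or not, we define
\[
  N[p] = \{ w \in V \mid \dist(p, w) \le R \}.
\]
For a vertex, this is its closed neighborhood in $G$.

\paragraph{Treewidth and Pathwidth.}

A \emph{path decomposition} is a sequence of vertex sets, called
\emph{bags}, such that every vertex and every edge lies in some bag,
and the bags containing any one vertex are consecutive.  The
\emph{pathwidth} $\pw(G)$ is the least $k$ for which bags of size at
most $k + 1$ suffice.  It is at least the \emph{treewidth}, for which
the bags may be arranged in a tree.

Like~\cite{bffk}, we use two textbook algorithms~\cite[Theorems~7.18
and~7.9]{cygan}.  Given $G$ and $k$, the first finds a tree
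decomposition of width at most $4k + 4$ or reports that the treewidth
exceeds $k$.  The second finds a minimum vertex cover from a tree
decomposition of width $\Oh(k)$.  Each takes $2^{\Oh(k)}\poly(n)$
time.  Trying $k = 1, 2, \dots$ gives the following.

\begin{theorem}[\cite{cygan}]
  \label{thm:width}
  Given only a graph $G$, one can compute a minimum vertex cover in
  time $2^{\Oh(\pw(G))}\poly(n)$.
\end{theorem}

\paragraph{Probabilities.}

An event occurs \emph{with high probability} if it fails with
probability $\Oh(1/n)$.  If $X$ is a sum of independent indicator
variables, then $\mathbb{E}[2^X] \le e^{\mathbb{E}[X]}$, and Markov's
inequality gives the Chernoff bound
\begin{equation}
  \label{eq:chernoff}
  \Pr[X \ge t] \le 2^{-t} e^{\mathbb{E}[X]}.
\end{equation}

\section{Vertex Cover on Hyperbolic Random Graphs}

Call a vertex $u$ \emph{strictly dominant} if $N[v] \subsetneq N[u]$
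for some vertex $v$, and let $D$ be the set of these vertices.
Requiring a strict inclusion makes it safe to put all of $D$ into the
cover at once.  Indeed, among the maximum independent sets, let $I$
have the smallest sum of degrees.  If $u \in I$ and
$N[v] \subsetneq N[u]$, then exchanging $u$ for $v$ gives an
independent set of the same size with a smaller sum.  Hence the
minimum vertex cover $V \setminus I$ contains $D$, and so $D$ together
with any minimum vertex cover of $G - D$ is optimal.  We use this
reduction to prove the main theorem.

\begin{theorem}[\cite{bffk}]
  \label{thm:main}
  There is an algorithm that receives only a graph, always returns a
  minimum vertex cover, and with high probability takes $\poly(n)$
  time on a hyperbolic random graph with $n$ vertices.
\end{theorem}

Define the radius $\rho$ by
\[
  e^{-\rho/2} = \frac{30 \log n}{n},
  \qquad\text{so that}\qquad
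  \rho = R - 2\log\log n \pm \Oh(1).
\]
The \emph{projection} $u^*$ of a vertex $u$ is the point with radius
$\rho$ and angle $\varphi(u)$.  Projections occur only in the
analysis.  In Section~\ref{sec:dominance} we show that a vertex
outside of $D$ keeps all its neighbors when it is projected.  In
Section~\ref{sec:pathwidth} we turn this into a path decomposition of
$G - D$.

\subsection{Dominance and Projection}
\label{sec:dominance}

Ptolemy's inequality gives a simple condition for neighborhoods to be
nested.  The special case of two points on a common ray is well known;
see, e.g., \cite{bfks}.

\begin{lemma}
  \label{lem:nested}
  If $p, q \in B_O(R)$ satisfy $s(O, p) + s(p, q) \le s(O, q)$, then
  $N[q] \subseteq N[p]$.  In particular, this holds if $p$ lies on the
  segment from $O$ to $q$.
\end{lemma}
\begin{proof}
  If $q = O$, then also $p = O$, so assume $s(O, q) > 0$.  For
  $w \in N[q]$, both $s(q, w)$ and $s(O, w)$ are at most $\sinh(R/2)$.
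  By~\eqref{eq:ptolemy},
  \[
    s(p, w) \le \frac{s(O, p) + s(p, q)}{s(O, q)} \sinh(R/2)
    \le \sinh(R/2),
  \]
  that is, $w \in N[p]$.  The second claim follows from
  $\sinh(x) + \sinh(y) \le \sinh(x + y)$ for $x, y \ge 0$.
\end{proof}

The radius $\rho$ is chosen such that every projection dominates a
vertex near the boundary.

\begin{lemma}
  \label{lem:witness}
  With high probability, for every vertex $u$ there is a vertex $v$
  with $N[v] \subseteq N[u^*]$.
\end{lemma}
\begin{proof}
  Fix $u$ and its position.  Let $A$ be the set of points
  $q \in B_O(R)$ with $r(q) \ge R - 1$ and
  $\Delta(u^*, q) \le e^{-\rho/2}$.  Consider $q \in A$ and write
  $r = r(q) > \rho$.  Taking square roots termwise
  in~\eqref{eq:cosines}, and using $\sinh(x) \le e^x/2$ and
  $\sin(x) \le x$, we get
  \[
    s(O, u^*) + s(u^*, q)
    \le \frac{e^{\rho/2}}{2} + \frac{e^{(r - \rho)/2}}{2}
        + \frac{e^{r/2}}{4}
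    = \Big(\frac14 + o(1)\Big) e^{r/2},
  \]
  since $\rho$ and $R - \rho$ tend to infinity.  This is less than
  $s(O, q) = (1/2 - o(1)) e^{r/2}$.  By Lemma~\ref{lem:nested}, any
  vertex in $A$ can therefore serve as $v$.

  A vertex has radius at least $R - 1$ with probability
  $1 - e^{-\alpha} \pm o(1) > 1/3$.  Each of the other $n - 1$
  vertices thus lies in $A$ with probability at least
  $e^{-\rho/2}/(3\pi) \ge 3\log(n)/n$.  They all miss $A$ with
  probability at most $e^{-3(n - 1)\log(n)/n} \le n^{-2}$, and a union
  bound over $u$ finishes the proof.
\end{proof}

\begin{corollary}
  \label{cor:projection}
  With high probability, $N[u] \subseteq N[u^*]$ for every vertex
  $u \notin D$.
\end{corollary}
\begin{proof}
  The points $u$ and $u^*$ lie on a common ray, so
  Lemma~\ref{lem:nested} gives $N[u] \subseteq N[u^*]$ or
  $N[u^*] \subsetneq N[u]$.  In the latter case, the vertex $v$ from
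  Lemma~\ref{lem:witness} shows that $u \in D$.
\end{proof}

\subsection{Pathwidth of the Remainder}
\label{sec:pathwidth}

All projections lie on one circle, and this tells us how to order
their neighborhoods.

\begin{lemma}
  \label{lem:bags}
  Let $H$ be an induced subgraph of $G$ in which every vertex $u$
  satisfies $N[u] \subseteq N[u^*]$ and $|N[u^*]| \le k$.  Then
  $\pw(H) < 2k$.
\end{lemma}
\begin{proof}
  Let $u_1, \dots, u_m$ be the vertices of $H$ sorted by angle, and
  take the bags
  \[
    X_i = \big(N[u_1^*] \cup N[u_i^*]\big) \cap V(H).
  \]
  The bag $X_i$ has size at most $2k$, and it contains $u_i$ and all
  its neighbors in $H$.  Now consider a vertex $w$ of $H$.
  By~\eqref{eq:cosines}, the points of radius $\rho$ within distance
  $R$ of $w$ form an arc or the whole circle.  If this set contains
  $u_1^*$, then $w$ is in every bag.  Otherwise, the indices $i$ for
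  which it contains $u_i^*$ are consecutive, and these are exactly the
  indices with $w \in X_i$.
\end{proof}

It remains to bound the degree of a point at radius $\rho$.  This is a
standard estimate~\cite{gpp}.  We need it only up to a constant
factor, which allows for a short proof.

\begin{lemma}
  \label{lem:degree}
  With high probability, $|N[u^*]| = \Oh(\log n)$ for every vertex
  $u$.
\end{lemma}
\begin{proof}
  Fix $u$ and its position.  By~\eqref{eq:cosines}, another vertex $w$
  with radius $r > 0$ can lie in $N[u^*]$ only if
  \[
    \frac{\Delta(u^*, w)}{\pi}
    \le \sin\Big(\frac{\Delta(u^*, w)}{2}\Big)
    \le \frac{\sinh(R/2)}{\sqrt{\sinh(\rho)\sinh(r)}}.
  \]
  The left side is uniform in $[0, 1]$ and independent of $r$.  From
  $\alpha < 1$ we get
  $\sinh(\alpha r) \le e^{(\alpha - 1)r}\sinh(r)
  \le e^{(\alpha - 1/2)r}\sqrt{\sinh(r)}$.  Together with
  $\alpha > 1/2$, this yields
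  \begin{align*}
    \Pr\big[w \in N[u^*]\big]
    &\le \frac{\sinh(R/2)}{\sqrt{\sinh(\rho)}}
         \int_0^R \frac{f(r)}{\sqrt{\sinh(r)}} \,\mathrm{d}r \\
    &= \Oh\Big( e^{(R - \rho)/2 - \alpha R}
         \int_0^R e^{(\alpha - 1/2)r} \,\mathrm{d}r \Big)
     = \Oh(e^{-\rho/2}).
  \end{align*}
  Hence $|N[u^*] \setminus \{u\}|$ is a sum of independent indicator
  variables with expectation at most $c\log n$, for a constant $c$.
  By~\eqref{eq:chernoff}, it reaches $(c + 2)\log_2 n$ with
  probability at most $n^{-2}$.  A union bound over $u$ gives the
  claim.
\end{proof}

The main theorem now follows.

\begin{restated}
  There is an algorithm that receives only a graph, always returns a
  minimum vertex cover, and with high probability takes $\poly(n)$
  time on a hyperbolic random graph with $n$ vertices.
\end{restated}
\begin{proof}
  Compute $D$ in $\Oh(n^3)$ time by comparing all pairs of closed
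  neighborhoods.  Return $D$ together with the cover of $G - D$ found
  by Theorem~\ref{thm:width}.  We have seen that this is a minimum
  vertex cover for every graph $G$.  With high probability,
  Corollary~\ref{cor:projection} and Lemma~\ref{lem:degree} let us
  apply Lemma~\ref{lem:bags} to $G - D$ with $k = \Oh(\log n)$.  The
  running time is then $2^{\Oh(\log n)}\poly(n) = \poly(n)$.
\end{proof}

\section{Discussion}

The proof uses randomness for just two facts about a point at radius
$\rho$: it dominates at least one vertex, and it has $\Oh(\log n)$
neighbors.  Estimates up to constant factors suffice for both.  The
finer calculations in~\cite{bffk} give additional information that the
theorem does not need and that we do not recover, namely the leading
constant in the measure of the dominance region and a pathwidth bound
for the subgraph of vertices below a given degree.

\paragraph{Known Coordinates.}

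We close with a remark that is not needed for Theorem~\ref{thm:main}.
If the coordinates are part of the input, as in~\cite{bhkww}, then the
special case of Lemma~\ref{lem:nested} already gives an $\Oh(n^3)$
algorithm.  We assume only that the radii are distinct and that the
angles are distinct, which holds with probability~$1$.  The algorithm
is an interval dynamic program of the usual kind; compare~\cite{tw}
for Euclidean disks in convex position.

For equal or non-adjacent vertices $a$ and $b$, let $(a, b)$ be the
set of vertices strictly between them in counterclockwise order, with
$(a, a) = V \setminus \{a\}$.  Let $W(a, b)$ consist of those vertices
of $(a, b)$ that are outside of $N[a] \cup N[b]$ and have a larger
radius than both $a$ and $b$.  Let $F(a, b)$ be the size of a maximum
independent set in $W(a, b)$.  We claim that
\[
  F(a, b) = \max_{w \in W(a, b)} \big(1 + F(a, w) + F(w, b)\big),
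\]
where an empty maximum is $0$.  For ``$\le$'', choose $w$ as the
innermost vertex of an optimal set.  For ``$\ge$'', let
$w \in W(a, b)$, and suppose that $x \in W(a, w)$ has a neighbor
$y \notin (a, w)$.  A shortest arc from $\varphi(x)$ to $\varphi(y)$
contains the angle of some $z \in \{a, w\}$.  Move $x$ inward to
radius $r(z)$, and then along this arc to $z$.  It stays within
distance $R$ of $y$, by Lemma~\ref{lem:nested}
and~\eqref{eq:cosines}.  (The same two moves are used in~\cite{bfks}
to find cliques.)  So every such $y$ lies in $N[a] \cup N[w]$.  As
$b = a$ or $b \notin N[a] \cup N[w]$, no vertex of $W(a, w)$ is
adjacent to $b$.  Hence $W(a, w) \subseteq W(a, b)$, and symmetrically
$W(w, b) \subseteq W(a, b)$.  In particular, $W(w, b)$ avoids
$N[a] \cup N[w]$ and thus has no edge to $W(a, w)$.  This proves the
claim.

There are $\Oh(n^2)$ values $F(a, b)$, and each takes $\Oh(n)$ time
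when they are computed in decreasing order of $\max\{r(a), r(b)\}$.  A
maximum independent set of $G$ has size $1 + \max_a F(a, a)$ and is
found by tracing back the maxima.  Its complement is a minimum vertex
cover.

\end{document}
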